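\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title{Sylow Coverings and the Topological Complexity of Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed flat $n$-manifold, or more generally an infranilmanifold.
For each prime $p$, a Sylow $p$-subgroup of the holonomy group determines a finite covering of $M$,
on which a canonical torus acts.
Let $b_p$ be the dimension of this torus, and let $\rho_p$ be the largest rank of its isotropy groups.
We prove that the sequential topological complexity of $M$ satisfies
$$rn-\min_p b_p\ \le\ \TC_r(M)\ \le\ rn-\min_p\,(b_p-\rho_p).$$
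The upper bound holds for all $r\ge 2$, and the lower bound holds for all $r>n$.
This determines $\TC_r(M)$ for $r>n$ when the tori act freely or one of them is trivial.
We also determine $\TC_r(M)$ for $r>n$ for every real Bott manifold.

As applications, we show that $\TC_r$ is eventually maximal for every Hantzsche--Wendt manifold,
that $\TC_r$ is not additive on products of closed aspherical manifolds,
and that $\TC_2(M)/n$ can be arbitrarily close to $1$ for a flat manifold with first Betti number zero.
\end{abstract}

\maketitle

\section{Introduction}

The {\it $r$th topological complexity} $\TC_r(X)$ of a path connected space $X$ is the least integer $m$
such that $X^r$ is covered by $m+1$ open sets on each of which one can choose, continuously,
a path through the $r$ given points.
It was introduced by Farber \cite{F1} for $r=2$ and by Rudyak \cite{Ru} for $r>2$.
If $X$ is aspherical, then $\TC_r(X)$ depends only on $\pi_1(X)$,
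and Farber \cite{F2} posed the problem of expressing it algebraically.
For the case $r>2$ of this problem, see Farber and Oprea \cite{F-O}.

A closed aspherical $n$-manifold $M$ satisfies
$$(r-1)n\le \TC_r(M)\le rn.$$
Farber, Grant, Lupton, and Oprea \cite{FGLO} approached the problem through equivariant topology,
and Dranishnikov \cite{Dr} used their approach for hyperbolic groups.
Espinosa Baro, Farber, Mescher, and Oprea \cite{EFMO} proved that $\TC_r(M)\ge rn-\kappa$,
where $\kappa$ is the largest cohomological dimension of the centralizer of a nontrivial element of $\pi_1(M)$.
A flat manifold has $\kappa=n$, and so this bound reduces to the trivial one.
In the other direction, Grant \cite{G} proved that $\TC_2(M)\le 2n-k$ if a $k$-dimensional compact connected Lie group acts freely on $M$.
Freeness cannot simply be dropped, since the Klein bottle has a circle action,
and its topological complexity is 4 by a theorem of Cohen and Vandembroucq \cite{C-V}.

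In this paper, we study Farber's problem for flat manifolds and infranilmanifolds with arbitrary holonomy.
The relevant invariants turn out to be the centers of the subgroups $\Gamma_p$ of $\pi_1(M)$
that correspond to the Sylow subgroups of the holonomy group.
Let $b_p$ be the rank of the center of $\Gamma_p$.
A torus of dimension $b_p$ acts on the covering of $M$ with fundamental group $\Gamma_p$.
Let $\rho_p$ be the largest rank of an isotropy group of this action.
We prove in Theorem 4 that, for $r>n$, the deficiency $rn-\TC_r(M)$ lies between $\min_p(b_p-\rho_p)$ and $\min_p b_p$.
In particular, it equals $\min_p b_p$ if these tori act freely or if one of them is trivial.

The proof has three parts.
We first show that, in a stable range, an upper bound for $\TC_r$ descends from finite coverings of coprime degrees.
We then extend Grant's bound to torus actions whose isotropy groups are finite $p$-groups.
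Lastly, we prove a lower bound which, unlike that of \cite{EFMO}, tolerates centralizers of finite index,
provided that the index is divisible by a fixed prime.

We also prove that our upper bound is attained, for $r>n$, by every real Bott manifold.
The answer is read off from the Bott matrix. For earlier estimates for these manifolds, see \cite{BDS}.
We end the paper with applications to Hantzsche--Wendt manifolds and to products.

Our results fall short of a solution of Farber's problem for all flat manifolds.
The two bounds can differ, by at most the largest rank of an abelian subgroup of the holonomy group,
and for small $r$ we have in general only the upper bound.

\section{Sectional Category and Infranilmanifolds}

In this section, we fix our notation and recall the facts that we need.
Closed manifolds are smooth and connected, and $r$ is always an integer with $r\ge 2$.

The {\it sectional category} $\secat(q)$ of a fibration $q:E\to X$ is the least $m$ such that
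$X$ is covered by $m+1$ open sets over each of which $q$ has a section.
By a theorem of Schwarz \cite{S}, if $X$ is paracompact, then $\secat(q)\le m$ if and only if
the fiberwise join of $m+1$ copies of $q$ has a section.
By definition, $\TC_r(M)$ is the sectional category of the fibration
$$e_r:M^{[0,1]}\to M^r$$
that evaluates a path at $r$ equally spaced times.
If the product of $m$ cohomology classes of $M^r$ that vanish on the diagonal is nonzero, then $\TC_r(M)\ge m$; see \cite{Ru,S}.

Let $M=\widetilde M/\Gamma$ be a closed aspherical manifold, and let $\Delta$ be the diagonal subgroup of $\Gamma^r$.
The diagonal map of $M$ is a homotopy equivalence onto $\widetilde M^r/\Delta$ followed by the covering projection
$$q_r:\widetilde M^r/\Delta\to M^r.$$
Hence $e_r$ and $q_r$ are fiber homotopy equivalent, and so $\TC_r(M)=\secat(q_r)$, as in \cite{F-O}.

\vspace{.15in}
\noindent{\bf Definition:}
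Let $L$ be a simply connected nilpotent Lie group, and let $C$ be a compact group of automorphisms of $L$.
An {\it infranilmanifold} is a quotient $M=L/\Gamma$, where $\Gamma$ is a torsion-free, discrete, cocompact subgroup of $L\rtimes C$.
The closed flat manifolds are the infranilmanifolds with $L=\R^n$.

\vspace{.15in}
The following facts can be found in Dekimpe \cite{De}.
The group $N=\Gamma\cap L$ is a lattice of $L$, and the {\it holonomy group} $G=\Gamma/N$ is finite.
Roots in $L$ are unique, and an automorphism of $L$ that fixes a lattice pointwise is the identity.
The cohomological dimension $\cd(H)$ of a subgroup $H$ of $N$ is its Hirsch length.

\begin{lemma}
If an element of $\Gamma$ centralizes a subgroup of finite index of $N$, then it lies in $N\cap Z(L)$.
\end{lemma}
\begin{proof}
Write the element as $(a,A)$ with $a\in L$ and $A\in C$.
It centralizes a lattice of $L$, and so it centralizes $L$.
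Hence $A$ is conjugation by $a^{-1}$.
Thus the differential of $A$ is unipotent and of finite order.
Therefore $A=1$ and $a\in Z(L)$.
\end{proof}

Let $p$ be a prime, let $G_p$ be a Sylow $p$-subgroup of $G$, and let $\Gamma_p$ be its preimage in $\Gamma$.
We call $M_p=L/\Gamma_p$ the {\it Sylow $p$-covering} of $M$.
By Lemma 1, the center $Z(\Gamma_p)$ is a discrete subgroup of the vector group $Z(L)$.
Let $b_p$ be its rank, and let $U_p$ be its linear span.
Then $U_p$ commutes with $\Gamma_p$, and so the torus
$$T_p=U_p/Z(\Gamma_p)$$
acts on $M_p$ by translations.
This is the injective torus action of Conner and Raymond \cite{C-R}.
If $M$ is flat, then $U_p$ is the fixed space of $G_p$, and $b_p$ is the first Betti number of $M_p$.

\begin{lemma}
Every isotropy group of the action of $T_p$ on $M_p$ is isomorphic to a subgroup of $G_p$.
\end{lemma}
\begin{proof}
Let $x\in L$, and let $\Sigma=\{\gamma\in\Gamma_p:\gamma x\in U_px\}$.
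Define $u:\Sigma\to U_p$ by $\gamma x=u(\gamma)x$.
Then $u$ is a homomorphism, since $U_p$ commutes with $\Gamma_p$, and $u$ is injective, since $\Gamma$ acts freely.
The isotropy group of $\Gamma_px$ is $u(\Sigma)/Z(\Gamma_p)\cong\Sigma/Z(\Gamma_p)$.
As $\Sigma\cap N=U_p\cap N=Z(\Gamma_p)$, this group embeds in $G_p$.
\end{proof}

Define $\rho_p$ to be the largest rank of an isotropy group of $T_p$, and set
$$b(M)=\min_p b_p\qquad\hbox{and}\qquad k(M)=\min_p\,(b_p-\rho_p).$$
We have that $0\le k(M)\le b(M)\le n$.
By Lemma 2, the difference $b(M)-k(M)$ is at most the largest rank of an abelian subgroup of $G$.

\section{Coverings of Coprime Degrees}

In this section, we show that upper bounds for sectional category can be checked one prime at a time.

We use the stable cohomotopy Euler class, in the form given in \S 3 of Klein and Williams \cite{K-W}.
Let $J\to X$ be a fibration over a finite complex.
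Its unreduced fiberwise suspension has two canonical sections.
With the first as base point, the fiberwise suspension spectrum is a parametrized spectrum $\mathcal E$ over $X$.
The second section defines a class $e(J)$ in the abelian group $h(X;\mathcal E)$ of homotopy classes of sections of $\mathcal E$.
This class is natural under pullback, and it vanishes if $J$ has a section.
Conversely, if $e(J)=0$, the fibers of $J$ are $(m-1)$-connected, and $\dim X\le 2m-1$, then $J$ has a section.

\begin{lemma}
Let $q:E\to X$ be a covering of a finite connected complex, and let $m$ be an integer with $\dim X<2m$.
Let $f_i:X_i\to X$, for $i=1,\ldots,s$, be finite coverings whose degrees $d_i$ have no common prime factor.
If $\secat(f_i^*q)\le m$ for each $i$, then $\secat(q)\le m$.
\end{lemma}
\begin{proof}
Let $J$ be the fiberwise join of $m+1$ copies of $q$.
Its fibers are joins of $m+1$ nonempty sets, and so they are $(m-1)$-connected.
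By Schwarz's theorem, $f_i^*J$ has a section. Hence $f_i^*e(J)=0$.

As $f_i$ is a finite covering, the fiberwise sum $(f_i)_!$ and the fiberwise product $(f_i)_*$ agree on parametrized spectra.
Thus we have the usual transfer composite
$$\mathcal E\to (f_i)_*f_i^*\mathcal E\simeq (f_i)_!f_i^*\mathcal E\to\mathcal E,$$
which is multiplication by $d_i$ on each fiber.
By induction over the finitely many cells of $X$, it induces an automorphism of $h(X;\mathcal E)\otimes\Z[1/d_i]$.
The first map induces $f_i^*$. Therefore $e(J)$ is annihilated by a power of $d_i$.
This holds for each $i$, and so $e(J)=0$.
Hence $J$ has a section, and $\secat(q)\le m$.
\end{proof}

\begin{theorem}
Let $M$ be a closed aspherical $n$-manifold, and let $M_1,\ldots,M_s$ be connected finite coverings of $M$
whose degrees have no common prime factor.
If $\TC_r(M_i)\le m$ for each $i$, and $rn<2m$, then $\TC_r(M)\le m$.
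\end{theorem}
\begin{proof}
Let $\Delta_i$ be the diagonal subgroup of $\pi_1(M_i)^r$.
As $\Delta_i\subseteq\Delta$, the covering $\widetilde M^r/\Delta_i\to M_i^r$ maps over $M_i^r$ to the pullback of $q_r$.
Hence this pullback has sectional category at most $m$.
The degrees of the coverings $M_i^r\to M^r$ have no common prime factor, and so Lemma 3 applies.
\end{proof}

\section{Torus Actions with Finite Isotropy Groups}

In this section, we extend the bound of Grant \cite{G} to torus actions that need not be free.
There may be no circle subgroup that acts freely everywhere.
We get around this by letting the subtorus depend on the point.

\begin{theorem}
Let a torus $T$ of dimension $b$ act smoothly on a closed $n$-manifold $M$.
Suppose that, for some prime $p$, all the isotropy groups are finite $p$-groups of rank at most $\rho$. Then
$$\TC_r(M)\le rn-b+\rho.$$
\end{theorem}
\begin{proof}
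Let $T=(\R/\Z)^b$ act diagonally on $X=M^r$, and let $d$ be an invariant metric on $X$.
The isotropy groups $T_x$, for $x\in X$, are again $p$-groups of rank at most $\rho$.
Identify the group $E$ of elements of $T$ of order dividing $p$ with $\F_p^b$.
No $\rho+1$ linearly independent elements of $E$ have a common fixed point.
Since $E$ is finite and $X$ is compact, there is an $\epsilon>0$ such that the subspace
$$F(x)=\mathrm{Span}\{t\in E: d(x,tx)<\epsilon\}$$
has dimension at most $\rho$ for all $x\in X$.
Observe that $F(x)$ contains $E\cap T_x$, that $F(x)$ is constant on each orbit of $T$,
and that $F(y)\supseteq F(x)$ for all $y$ near $x$.

Call $i\in\{1,\ldots,b\}$ a {\it pivot} of a subspace $F$ of $E$ if $i$ is the position of the first nonzero coordinate of some vector of $F$.
Then $F$ has exactly $\dim F$ pivots.
Let $J(x)$ be the set of indices that are not pivots of $F(x)$.
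Then $|J(x)|\ge b-\rho$, the set $J(x)$ is constant on each orbit of $T$, and
\begin{equation}
J(y)\subseteq J(x)\quad\hbox{for all $y$ near $x$.}
\end{equation}
For a set $J$ of indices, let $T^J$ be the corresponding coordinate subtorus of $T$.
A nonzero vector of $F(x)$ has a nonzero coordinate at a pivot, and so $T^{J(x)}\cap F(x)=0$.
Hence the $p$-group $T^{J(x)}\cap T_x$ has no element of order $p$.
Therefore $T^{J(x)}$ acts freely on the orbit of $x$.

Define $x\sim y$ if $y\in T^{J(x)}x$. This is an equivalence relation.
It is closed: if $x_i\to x$ and $t_i\in T^{J(x_i)}$, then $t_i\in T^{J(x)}$ for all large $i$ by (1),
and so every limit point of the sequence $t_ix_i$ lies in $T^{J(x)}x$.
Hence the quotient space $Q$ is compact and metrizable, and the quotient map $\pi:X\to Q$ is closed.

Let $m=rn-b+\rho$. We next show that $\dim Q\le m$.
The set $\{x:J(x)\supseteq J\}$ is closed for each $J$ by (1).
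Hence $X_J=\{x:J(x)=J\}$ is locally closed, and so it is a countable union of compact $T$-invariant sets $K$.
For each such $K$, the space $\pi(K)$ is homeomorphic to $K/T^J$.
Now $K$ lies in the open subset of $X$ on which $T^J$ acts freely.
Thus $K/T^J$ is a compact subset of a manifold of dimension $rn-|J|$, and $rn-|J|\le m$ if $K$ is nonempty.
Therefore $\dim Q\le m$ by the countable sum theorem for closed sets \cite{E}.

The fibration $e_r$ is $T$-equivariant, and each fiber of $\pi$ is a free orbit of a subtorus.
By translating one path, we obtain a section of $e_r$ over this orbit.
The section extends over a tubular neighborhood of the orbit by the homotopy lifting property.
As $\pi$ is closed, $Q$ has an open cover such that $e_r$ has a section over the preimage of each member.
As $\dim Q\le m$, this cover has an open refinement that is the union of $m+1$ families of disjoint sets \cite{E}.
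The preimages of the unions of these families are $m+1$ open sets that cover $X$, and $e_r$ has a section over each of them.
\end{proof}

\section{A Lower Bound from Centralizers}

In this section, we prove our lower bound, which applies to closed aspherical manifolds in general.
As in \cite{FGLO,F-O,Dr}, we work with the action of $\Gamma^r$ on a join of copies of $\Gamma^r/\Delta$.
We write $H^*_\Pi(Y)$ for the cohomology of the Borel construction $Y_{h\Pi}$ of a $\Pi$-complex $Y$,
with coefficients in a $\Pi$-module that will be clear from the context.
The next lemma is standard.

\begin{lemma}
Let a group $K$ act simplicially on a complex $X$ of dimension less than $c$.
Suppose that $u_1,\ldots,u_c$ are cohomology classes of $K$ that restrict to zero on the stabilizer of every simplex.
Then $u_1\cdots u_c$ maps to zero in $H^*_K(X)$.
\end{lemma}
\begin{proof}
Let $O_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $(j-1)$-simplices of $X$.
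Then $O_j$ retracts equivariantly onto these barycenters, and so $u_j$ maps to zero in $H^*_K(O_j)$.
The open sets $O_1,\ldots,O_c$ cover $X$, and so the product vanishes.
\end{proof}

\begin{theorem}
Let $M$ be a closed aspherical $n$-manifold with fundamental group $\Gamma$, and let $N$ be a normal subgroup of $\Gamma$ of finite index.
Let $p$ be a prime, and let $b\ge 0$.
Let $\mathcal C$ be the set of all centralizers $C_N(S)$, with $S$ a finite subset of $\Gamma$, whose cohomological dimension exceeds $b$.
Suppose that
\begin{enumerate}
\item every chain in $\mathcal C$ has at most $c$ terms, and
\item for each $H\in\mathcal C$, the index of $C_\Gamma(H)$ in $\Gamma$ is infinite or divisible by $p$.
\end{enumerate}
Then $\TC_r(M)\ge rn-b$ for all $r>c$.
\end{theorem}
\begin{proof}
Let $\mu$ be a generator of $H^n(M)=H^n(\Gamma)$, with coefficients in $\F_p$ twisted by the orientation character.
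Then $\mu$ restricts to zero on every subgroup of infinite index, since the corresponding covering is a noncompact $n$-manifold.
It also restricts to zero on every subgroup of index divisible by $p$, since the corresponding covering has degree zero modulo $p$.
Let $\Pi=\Gamma^r$, and let $\mu_i$ be the pullback of $\mu$ by the $i$th projection.
Then $u=\mu_1\cdots\mu_r$ is a nonzero element of $H^{rn}(\Pi)$.

Let $m=\TC_r(M)$, and let $Y$ be the join of $m+1$ copies of the set $\Pi/\Delta$.
This is an $m$-dimensional simplicial complex, and the stabilizer $\Pi_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise.
As $\secat(q_r)=m$, Schwarz's theorem gives a $\Pi$-map $\widetilde M^r\to Y$.
Hence $H^*(\Pi)\to H^*_\Pi(Y)$ is injective, and so the image of $u$ in $H^{rn}_\Pi(Y)$ is nonzero.

Let $\sigma$ be a simplex with vertices $(1,\gamma_{2j},\ldots,\gamma_{rj})\Delta$ for $j=0,\ldots,\ell$,
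and let $S$ be the set of all the elements $\gamma_{i0}^{-1}\gamma_{ij}$. Then
$$\Pi_\sigma=\{(x,\gamma_{20}x\gamma_{20}^{-1},\ldots,\gamma_{r0}x\gamma_{r0}^{-1}):x\in C_\Gamma(S)\}.$$
Let $W_\sigma=\Pi_\sigma\cap N^r$.
Each coordinate projection maps $W_\sigma$ isomorphically onto a conjugate of $C_N(S)$.
Moreover $\cd(\Pi_\sigma)=\cd(W_\sigma)$, since $W_\sigma$ has finite index in the torsion-free group $\Pi_\sigma$; see Chapter VIII of \cite{B}.
The simplices with $\cd(W_\sigma)>b$ form an invariant subcomplex $Y'$ of $Y$.
The spectral sequence of the skeletal filtration of $(Y,Y')$ has
$$E_1^{s,t}=\prod_\sigma H^t(\Pi_\sigma),$$
where $\sigma$ runs over representatives of the orbits of $s$-simplices outside $Y'$. Therefore
\begin{equation}
H^j_\Pi(Y,Y')=0\quad\hbox{for all } j>m+b.
\end{equation}

We next show that $u$ maps to zero in $H^*_\Pi(Y')$.
Let $X$ be the order complex of the set of groups $W_\sigma$, with $\sigma$ in $Y'$, ordered by inclusion.
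The group $\Pi$ acts on $X$ by conjugation.
The order-reversing map $\sigma\mapsto W_\sigma$ defines a $\Pi$-map from the barycentric subdivision of $Y'$ to $X$.
Hence it suffices to show that $u$ maps to zero in $H^*_\Pi(X)$.
The first projection takes each chain of groups $W_\sigma$ to a chain of the same length in $\mathcal C$.
Therefore $\dim X<c$.

Let $K=\{1\}\times\Gamma^{r-1}$, and suppose that $g\in K$ normalizes a vertex $W$ of $X$.
If $w\in W$, then $w$ and $gwg^{-1}$ are elements of $W$ with the same first coordinate, and so they are equal.
Thus the $i$th coordinate of $g$ centralizes the $i$th projection of $W$, which belongs to $\mathcal C$.
By the second hypothesis, each of $\mu_2,\ldots,\mu_r$ restricts to zero on the stabilizer of $W$ in $K$.
The stabilizer of a simplex of $X$ fixes its vertices, and $r-1\ge c$.
Hence $v=\mu_2\cdots\mu_r$ maps to zero in $H^*_K(X)$ by Lemma 4.

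The first projection $\Pi\to\Gamma$ gives a fiber bundle $X_{h\Pi}\to M$ with fiber $X_{hK}$.
Let $B$ be an open ball in $M$ with center $z$.
Then $v$ vanishes on the preimage of $B$, and $\mu_1$ vanishes on the preimage of $M-\{z\}$.
These two open sets cover $X_{h\Pi}$. Therefore $u=\mu_1v$ maps to zero in $H^*_\Pi(X)$.

It follows that the nonzero image of $u$ in $H^{rn}_\Pi(Y)$ comes from $H^{rn}_\Pi(Y,Y')$.
Hence $rn\le m+b$ by formula (2).
\end{proof}

\begin{corollary}
Let $M$ be a closed aspherical $n$-manifold whose fundamental group $\Gamma$ is a group of $d\times d$ matrices over a field.
Suppose that, for some prime $p$, every nontrivial finite conjugacy class of $\Gamma$ has cardinality divisible by $p$.
Then $\TC_r(M)=rn$ for all $r>d^2$.
\end{corollary}
\begin{proof}
Apply Theorem 3 with $N=\Gamma$ and $b=0$.
Each centralizer is the intersection of $\Gamma$ with its own linear span, and so a chain of centralizers has at most $d^2$ terms.
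If $h$ is a nontrivial element of $H\in\mathcal C$, then $C_\Gamma(H)\subseteq C_\Gamma(h)$,
and the index of $C_\Gamma(h)$ is infinite or divisible by $p$.
\end{proof}

\section{The Topological Complexity of an Infranilmanifold}

We are now ready to prove our main theorem. We use the notation of \S 2.

\begin{theorem}
Let $M$ be an $n$-dimensional infranilmanifold. Then
\begin{enumerate}
\item $\TC_r(M)\le rn-k(M)$ for all $r$,
\item $\TC_r(M)\ge rn-b(M)$ for all $r>n-b(M)$.
\end{enumerate}
If $M$ is flat, with holonomy group $G$, then the lower bound also holds for all $r>1+\log_2|G|$.
\end{theorem}
\begin{proof}
(1) Let $m=rn-k(M)$. By Lemma 2 and Theorem 2, we have that
$$\TC_r(M_p)\le rn-b_p+\rho_p\le m$$
for each prime $p$. If $G$ is trivial, then $M=M_p$, and we are done.
Suppose that $G$ is nontrivial, and let $p$ divide $|G|$.
If $b_p$ were equal to $n$, then $Z(\Gamma_p)$ would have finite index in $N$, and Lemma 1 would give $\Gamma_p\subseteq N$.
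Hence $k(M)\le b_p<n$, and so $rn<2m$.
The degrees $[G:G_p]$, for $p$ dividing $|G|$, have no common prime factor.
Therefore $\TC_r(M)\le m$ by Theorem 1.

(2) Choose $p$ with $b_p=b(M)$. We apply Theorem 3 with $N=\Gamma\cap L$ and $b=b_p$.
As roots in $N$ are unique, an element of $N$ lies in $C_N(S)$ whenever a positive power of it does.
Hence two nested groups of the form $C_N(S)$ with the same Hirsch length are equal.
Therefore a chain in $\mathcal C$ has at most $n-b$ terms.

Let $H\in\mathcal C$, and suppose that $C_\Gamma(H)$ has finite index prime to $p$.
Then $H\subseteq Z(N)$ by Lemma 1, and so $C_\Gamma(H)$ contains $N$.
Hence $C_\Gamma(H)$ contains a conjugate of $\Gamma_p$, and so $H$ is conjugate to a subgroup of $Z(\Gamma_p)$.
Then $\cd(H)\le b$, which is a contradiction.
Thus Theorem 3 applies with $c=n-b$.

Finally, suppose that $M$ is flat. Then each $C_N(S)$ is the fixed lattice of a subgroup of $G$,
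and so it is determined by its pointwise stabilizer in $G$.
A chain of subgroups of $G$ has at most $1+\log_2|G|$ terms, and so the same is true of a chain in $\mathcal C$.
\end{proof}

\begin{corollary}
Let $M$ be an $n$-dimensional infranilmanifold such that $T_p$ acts freely on $M_p$ for each prime $p$. Then
$$\TC_r(M)=rn-\min_p\,\mathrm{rank}\,Z(\Gamma_p)\quad\hbox{for all } r>n-b(M).$$
\end{corollary}
\begin{proof}
We have that $\rho_p=0$ for each $p$, and so $k(M)=b(M)$.
\end{proof}

\begin{corollary}
Let $M$ be an $n$-dimensional infranilmanifold such that $\Gamma_p$ has trivial center for some prime $p$.
Then $\TC_r(M)=rn$ for all $r>n$.
\end{corollary}

\noindent{\bf Example 1.}
Let $M$ be the Klein bottle. Then $M=M_2$ and $b_2=\rho_2=1$.
Hence $b(M)=1$ and $k(M)=0$, and so the two bounds of Theorem 4 differ.
The upper bound is attained, by \cite{C-V} for $r=2$ and by Theorem 5 below for $r>2$.

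\section{Real Bott Manifolds}

In this section, we close the gap in Theorem 4 for the real Bott manifolds.

Let $A=(a_{ij})$ be a strictly upper triangular $n\times n$ matrix over $\F_2$.
Let $s_i$ be the isometry of $\R^n$ that adds $1/2$ to the $i$th coordinate
and multiplies the $j$th coordinate by $(-1)^{a_{ij}}$ for each $j\ne i$.
The group $\Gamma=\langle s_1,\ldots,s_n\rangle$ acts freely, and the closed flat manifold $M(A)=\R^n/\Gamma$ is called a {\it real Bott manifold}.
By \cite{K-M}, we have that
$$H^*(M(A);\F_2)=\F_2[y_1,\ldots,y_n]/(q_1,\ldots,q_n),$$
where each $y_j$ has degree one, $q_j=y_j^2+y_j\psi_j$, and $\psi_j=\sum_{i<j}a_{ij}y_i$.

Let $J$ be the set of indices of the zero columns of $A$, and define
$$\nu(A)=|J|-\hbox{(the rank of the set of rows of $A$ with index in $J$)}.$$

\begin{theorem}
If $M(A)$ is an $n$-dimensional real Bott manifold, then
$$\TC_r(M(A))=rn-\nu(A)\quad\hbox{for all } r>n-\nu(A).$$
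\end{theorem}
\begin{proof}
Let $M=M(A)$ and $\nu=\nu(A)$. Regard the $y_j$ as the coordinate functions on $\F_2^n$. The subspace
$$R=\{v\in\F_2^n: y_j(v)=\psi_j(v)=0\ \hbox{for all}\ j\notin J\}$$
has dimension $\nu$.

The holonomy group of $M$ is a 2-group with fixed space $\R^J$, and so $M=M_2$ and $U_2=\R^J$.
Every element of $\Gamma$ translates the coordinates indexed by $J$ by a vector of $\frac12\Z^J$.
Hence every isotropy group of $T_2$ lies in $\frac12\Z^J/Z(\Gamma)$.
The group $Z(\Gamma)$ contains $\Z^J$.
If $v\in R$, viewed as a vector of zeros and ones, then $\prod_i s_i^{v_i}$ is the translation by $v/2$, and so it also lies in $Z(\Gamma)$.
Therefore $\rho_2\le|J|-\nu$, and $\TC_r(M)\le rn-\nu$ by Theorem 2.

For the reverse inequality, we use cohomology with coefficients in $\F_2$.
Let $\mu$ be the nonzero element of $H^n(M)$.
Let $D$ be the subalgebra of $H^*(M\times M)$ generated by the classes $\delta_j=y_j\otimes1+1\otimes y_j$, which vanish on the diagonal.
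As $q_j$ vanishes in $H^*(M)$, we have that
$$q_j(\delta_1,\ldots,\delta_n)=y_j\otimes\psi_j+\psi_j\otimes y_j.$$
Let $w\in\F_2^n$. By Poincar\'e duality, there is a homogeneous polynomial $f$ of degree $n-1$
such that $y\,f(y_1,\ldots,y_n)=y(w)\mu$ for all $y\in H^1(M)$.
The component of bidegree $(1,n)$ of the element $(q_jf)(\delta_1,\ldots,\delta_n)$ of $D$ is
$$\big(\psi_j(w)\,y_j+y_j(w)\,\psi_j\big)\otimes\mu.$$
If $j\notin J$, then $y_j$ and $\psi_j$ are linearly independent, and so suitable choices of $w$ give $y_j\otimes\mu$ and $\psi_j\otimes\mu$.
Let $\Lambda$ be the span of the $y_j$ and $\psi_j$ with $j\notin J$. Then $\Lambda$ is the annihilator of $R$, and so $\dim\Lambda=n-\nu$.
By linearity, for each $\lambda\in\Lambda$, there is an element $\theta(\lambda)$ of $D$ of degree $n+1$
whose component of bidegree $(1,n)$ is $\lambda\otimes\mu$.

Order monomials lexicographically with $y_n>\cdots>y_1$.
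The leading monomials $y_j^2$ of the $q_j$ are pairwise coprime, and so the $q_j$ form a Gr\"obner basis.
Hence a polynomial with a squarefree leading monomial is nonzero in $H^*(M)$.
In particular, $\mu=y_1\cdots y_n$, and so the component of bidegree $(0,n)$ of $\theta_0=\delta_1\cdots\delta_n$ is $1\otimes\mu$.
Choose a basis $\lambda_1,\ldots,\lambda_{n-\nu}$ of $\Lambda$ whose leading variables are distinct.
Then $\lambda_1\cdots\lambda_{n-\nu}\ne0$.

For $i=1,\ldots,r-1$, let $\pi_i:M^r\to M\times M$ be the projection to the factors $1$ and $i+1$.
As $r-1\ge n-\nu$, we may form the class
$$\omega=\prod_{i\le n-\nu}\pi_i^*\theta(\lambda_i)\prod_{i>n-\nu}\pi_i^*\theta_0$$
of degree $rn-\nu$. Its component of multidegree $(n-\nu,n,\ldots,n)$ is
$$\lambda_1\cdots\lambda_{n-\nu}\otimes\mu\otimes\cdots\otimes\mu,$$
and so $\omega\ne0$. Now $\omega$ is a sum of products of $rn-\nu$ classes of the form $\pi_i^*\delta_j$,
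and these classes vanish on the diagonal of $M^r$.
Therefore $\TC_r(M)\ge rn-\nu$.
\end{proof}

\section{Applications}

Our first application is to the {\it Hantzsche--Wendt manifolds},
that is, the orientable flat $n$-manifolds, with $n\ge3$, whose holonomy group is $(\Z/2)^{n-1}$.
In a suitable basis, this group consists of all the diagonal matrices in $\mathrm{SO}(n)$, and so it fixes no nonzero vector.
By Corollary 3, we have the following result.

\begin{corollary}
Let $M$ be a closed flat $n$-manifold with first Betti number zero whose holonomy group has prime power order.
Then $\TC_r(M)=rn$ for all $r>n$. In particular, this holds for every Hantzsche--Wendt manifold.
\end{corollary}

Our second application shows that the hypothesis on the holonomy group cannot be removed.
We need the following well-known manifolds; compare Hiller and Sah \cite{H-S}.

\vspace{.15in}
\noindent{\bf Example 2.}
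Let $p$ be a prime, let $\zeta$ be a primitive $p$th root of unity, and let $S$ be the torus $(\Z[\zeta]\otimes\R)/\Z[\zeta]$.
The point $t=(1-\zeta)^{-1}$ of $S$ has order $p$ and is fixed by $\zeta$.
For each of the $p+1$ lines $\ell$ of $\F_p^2$, choose a linear form $\alpha_\ell$ with kernel $\ell$
and a linear form $\beta_\ell$ that is nonzero on $\ell$.
Let $g\in\F_p^2$ act on the $\ell$th factor of $S^{p+1}$ by
$$x\mapsto\zeta^{\alpha_\ell(g)}x+\beta_\ell(g)t.$$
A nonzero element $g$ acts by a nontrivial translation on the factor indexed by the line through $g$, and so the action is free.
Its linear part is faithful and fixes no nonzero vector.
Hence the quotient $X(p)$ is a flat manifold of dimension $p^2-1$ with holonomy group $(\Z/p)^2$ and first Betti number zero.

\begin{theorem}
Let $p_1,\ldots,p_s$ be distinct primes.
For each $i$, let $X_i$ be a closed flat manifold of dimension $n_i>0$ with first Betti number zero whose holonomy group is a $p_i$-group.
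Let $M=X_1\times\cdots\times X_s$, let $n=\dim M$, and let $d=\max_i n_i$. Then
$$\TC_r(M)\le(r-1)n+d$$
for all $r$. If $r>d$, then equality holds, whereas $\sum_i\TC_r(X_i)=rn$.
\end{theorem}
\begin{proof}
The Sylow $p_i$-covering of $M$ is the product of $X_i$ and a torus of dimension $n-n_i$,
and $T_{p_i}$ is this torus acting on itself by translations.
For every other prime $p$, the covering $M_p$ is an $n$-torus.
Hence all the tori act freely, and $k(M)=b(M)=n-d$.
Now apply Theorem 4 to $M$ and Corollary 4 to each $X_i$.
\end{proof}

\noindent{\bf Example 3.}
The flat manifolds $X(2)$ and $X(3)$ have dimensions 3 and 8. By Theorem 6, for all $r\ge9$, we have that
$$\TC_r(X(2))=3r,\qquad\TC_r(X(3))=8r,\qquad\TC_r(X(2)\times X(3))=11r-3.$$
Thus $\TC_r$ is not additive on products of closed aspherical manifolds.

\vspace{.15in}
\noindent{\bf Example 4.}
Let $p_1,\ldots,p_s$ be distinct primes, and let $d$ be a common multiple of the numbers $p_i^2-1$.
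Let $X_i$ be the Cartesian power of $X(p_i)$ of dimension $d$.
The product $M$ of the $X_i$ is a flat manifold of dimension $n=sd$ whose fundamental group has trivial center and finite abelianization.
By Theorem 6, we have that
$$n\le\TC_2(M)\le(1+1/s)\,n.$$
Thus the ratio of the topological complexity of such a manifold to that of the torus of the same dimension can be arbitrarily close to 1.

\end{document}
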